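\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\Px}{\mathbf{P}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cJ}{\mathscr{J}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\opA}{\mathsf{A}}
\newcommand{\opB}{\mathsf{B}}

\title{First-passage time distributions of Cameron--Martin boundaries:\\ characterisation and analytic inversion}
\author{Claude}
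\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly which distributions arise as first-passage time distributions of Brownian motion to a boundary with square-integrable derivative. They are the ones whose log-density has half a derivative in $L^2$, in a weighted sense at time zero. The map from the boundary to the log-density is a bijection from the Cameron--Martin space onto an explicit convex open subset of a Hilbert space, and both the map and its inverse are real-analytic. The inverse first-passage time problem is therefore well posed in these spaces, and both the direct and the inverse problem have locally convergent Taylor expansions. The characterisation also holds locally in time, for arbitrary semicontinuous boundaries. As a by-product we obtain an explicit approximation of the density with a bound on its relative error.
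\end{abstract}

\section{Introduction}

Let $\tau_g$ be the first time at which a Brownian motion reaches a moving boundary~$g$. The \emph{direct} first-passage time problem is to find the law of $\tau_g$ from~$g$. The \emph{inverse} problem, which goes back to a question of Shiryaev, is to find $g$ from the law. These problems arise in sequential analysis, neuronal modelling and credit risk, and closed-form solutions are rare~\cite{Lerche,ZS}. Following the work of Anulova~\cite{Anulova} on two-sided barriers, it was shown in~\cite{CCCS,EJ} that semicontinuous boundaries and laws are essentially in one-to-one correspondence. Two questions follow. Which laws correspond to a given class of boundaries? How does each side of the correspondence depend on the other?

For the first question there are classical sufficient conditions. The law has a continuous density if $g$ is continuously differentiable~\cite{Peskir,Strassen}, or H\"older continuous of order greater than $1/2$~\cite{Lee}. Conversely, smooth positive densities have smooth boundaries~\cite{CCS}. At the scale-invariant exponent $1/2$ the law can be singular~\cite{KW}. Among boundaries assumed to be $1/2$-H\"older, the density is an $A_\infty$ weight if and only if $g$ has half a derivative in BMO~\cite{BHMN,LM}. A qualitative counterpart is given in~\cite{BEFS}, and versions with vanishing oscillation, under a priori geometric hypotheses, in~\cite{Engelstein,HLN}.

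For the second question, Liang~\cite{Liang} recently obtained a Taylor expansion of the distribution function of $\tau_g$ along the Cameron--Martin space~$\cH$, extending the first-order theory begun in~\cite{BD}. That paper also reports promising numerical results for the density, obtained by differentiating the expansion in time. Its estimates are in the uniform norm on distribution functions. This norm gives no control of the density, and it is too weak to allow the map to be inverted continuously. To our knowledge, the image of $\cH$ has not been identified before, and no Taylor expansion was known for the inverse problem.

\subsection{Overview of results}

Let $W$ be a standard Brownian motion, fix $T>0$, and set
\[
\tau_g:=\inf\{t\in(0,T]:W_t\ge g(t)\},\qquad F[g](t):=\Px(\tau_g\le t),
\]
where $\inf\emptyset=\infty$. Write $\varphi_t$ for the $N(0,t)$ density. The constant boundary $a>0$ has first-passage time density $f_a(t):=(a/t)\varphi_t(a)$.

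Our first main result (Theorem~\ref{thm:global}) states that a function $f$ on $(0,T)$ is the first-passage time density of a boundary $g\in a+\cH$ if and only if $f>0$ a.e., $\int_0^Tf<1$, and $k:=\log(f/f_a)$ satisfies
\[
\iint_{|1/s-1/t|<1}\Bigl(\frac{k(t)-k(s)}{t-s}\Bigr)^2\,\dif s\,\dif t<\infty .
\]
Moreover, $g\mapsto k$ is a real-analytic diffeomorphism which is bi-Lipschitz on bounded sets. No smallness assumption is made.

Our second main result (Theorem~\ref{thm:local}) is local. For any boundary, and on any open time interval on which $F[g]<1$,
\[
g\in H^1_{\rm loc}\iff F[g]\text{ has a density }f\text{ with }\log f\in H^{1/2}_{\rm loc}.
\]
Both seminorms are invariant under Brownian scaling, so this is a regularity theorem at the critical exponent.

Finally, the first-order term of the expansion of $\log f$ gives an explicit approximation of the density, whose relative error is controlled by the Cameron--Martin norm alone (Proposition~\ref{prop:first}).

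\subsection{Proof outline and paper organisation}

After time inversion and a logarithmic transformation, the heat equation in the moving domain becomes a quadratic Volterra system in scale-invariant spaces. Its linearisation is invertible at every point. For the direct problem, comparison with linear boundaries bounds the gradient of the solution by a maximal function of the slope of the boundary. These facts show that $g\mapsto k$ is an analytic diffeomorphism onto an open set.

The main difficulty is surjectivity, which requires a bound on $\int\dot g^2$ in terms of the law alone. We regard the density of the surviving particle as a function of its quantile. In these coordinates the domain is determined by the law, and comparison with travelling waves gives two-sided bounds on all small scales. If $\int\dot g^2$ concentrated, rescaling would then produce a solution with constant flux on an infinite past. We show that this solution has a constant boundary, and the quadratic estimates then exclude the concentration. Blow-up arguments for Poisson kernels go back to Kenig and Toro~\cite{KT} (see~\cite{Engelstein} for the heat equation), and our choice of the blow-up point is a standard device, cf.~\cite{PQS}.

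Section~\ref{sec:prelim} introduces the function spaces. The results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:examples} contains three examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Function spaces}

A \emph{boundary} is a lower semicontinuous function $g:(0,T]\to[-\infty,\infty]$. The space $\cH$ consists of the absolutely continuous $h$ on $[0,T]$ with $h(0)=0$ and $\dot h\in L^2$. We put $\|h\|_{\cH_t}^2:=\int_0^t\dot h^2$ and $\|h\|_\cH:=\|h\|_{\cH_T}$. The set $\cD$ of $h\in\cH$ that are smooth on $[0,T]$ and linear near $0$ is dense in $\cH$. We will use the fact that $g\mapsto F[g]$ is continuous in the uniform norms on the set of continuous boundaries with $g(0)>0$ \cite[Lemma~2]{Liang}.

For an interval $I$, let $H^{1/2}(I)$ be the space of $\ell\in L^2(I)$ with
\[
[\ell]_I^2:=\iint_{I\times I}\Bigl(\frac{\ell(t)-\ell(s)}{t-s}\Bigr)^2\dif s\,\dif t<\infty.
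\]
If $I$ is bounded and $\ell_I$ is the mean of $\ell$ over $I$, the critical Sobolev inequality (see e.g.~\cite{Ozawa}) gives, with an absolute constant $C$,
\begin{equation}\label{eq:sob}
\Bigl(\frac1{|I|}\int_I|\ell-\ell_I|^p\Bigr)^{1/p}\le C\sqrt p\,[\ell]_I,\qquad p\ge1.
\end{equation}
Hence all exponential moments of $\ell-\ell_I$ are bounded in terms of $[\ell]_I$, and the mean of $|e^{\ell-\ell_I}-1|$ tends to zero with $[\ell]_I$.

Let $\cK$ be the Hilbert space of functions $k$ on $(0,T)$ for which
\[
\|k\|_\cK^2:=\iint_{|1/s-1/t|<1}\Bigl(\frac{k(t)-k(s)}{t-s}\Bigr)^2\dif s\,\dif t+\int_{T/2}^Tk(t)^2\,\dif t<\infty,
\]
and for $a>0$ let
\[
\cK_a:=\Bigl\{k\in\cK:\int_0^Tf_a(t)e^{k(t)}\,\dif t<1\Bigr\}.
\]
We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. Subscripts $t,s,\sigma,x,y,z$ on solutions of differential equations denote partial derivatives. A function is \emph{caloric} if it solves $u_t=\frac12u_{xx}$.

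\subsection{Time inversion and causal operators}

We identify functions of $t\in(0,T]$ with functions of $\sigma:=-1/t\in J:=(-\infty,-1/T]$. To $h\in\cH$ we associate
\[
j:=\sigma h,\qquad \eta:=\frac{\dif j}{\dif\sigma}=h-t\dot h .
\]
Integration by parts gives
\begin{equation}\label{eq:isom}
\|h\|_{\cH_t}^2=\int_{-\infty}^{-1/t}\eta^2\,\dif\sigma+\frac{h(t)^2}{t}.
\end{equation}
By Hardy's inequality, $h\mapsto j$ maps $\cH$ onto $\cJ:=\{j:j'\in L^2(J)\}$. We identify these two spaces. In particular, the product $h\tilde j$ corresponds to $h\tilde h$, and
\begin{equation}\label{eq:alg}
\|h\tilde h\|_{\cH_t}\le2\sqrt t\,\|h\|_{\cH_t}\|\tilde h\|_{\cH_t}.
\end{equation}

An operator is \emph{causal} if its output up to any given time depends only on its input up to that time. Let
\[
\Lambda:=(a^2+2\partial_\sigma)^{1/2}.
\]
The operators $\Lambda^{-1}$ and $2(\Lambda+a)^{-1}$ are the causal convolutions with
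\begin{equation}\label{eq:kappa}
\varphi_s(as)\qquad\text{and}\qquad\kappa(s):=2\varphi_s(as)-2a\Px(W_s>as),\qquad s>0,
\end{equation}
respectively. For $a>0$ the symbols $(a^2+2i\xi)^{\pm1/2}$ extend analytically to a half-plane. Hence $\Lambda^{-1}$ is an isomorphism $L^2(J)\to H^{1/2}(J)$ and $H^{1/2}(J)\to H^1(J)$, and $(\Lambda+a)^{-1}$ is bounded from $L^2(J)$ to $H^{1/2}(J)$. We extend $\Lambda$ from $H^1(J)$ to $\cJ$ by the identity
\begin{equation}\label{eq:Lambda}
\Lambda j=aj+2(\Lambda+a)^{-1}j'.
\end{equation}

\begin{lemma}\label{lem:K}
Let $a>0$. The operator $\Lambda:\cJ\to\cK$ is an isomorphism with inverse $\Lambda^{-1}$. The map $k\mapsto f_ae^k$ is continuous from $\cK$ to $L^1(0,T)$. In particular, $\cK_a$ is open and convex.
\end{lemma}

In the next lemma $\mathbf 1_I$ denotes multiplication by the indicator of a time interval~$I$. On $\cH$ it acts on $\dot h$.

\begin{lemma}\label{lem:volterra}
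Let $\mathsf T$ be a bounded causal operator on a Banach space of functions of time on which every $\mathbf 1_I$ is a contraction. Suppose that the time axis is partitioned into $N$ intervals $I$ with $\|\mathbf 1_I\mathsf T\mathbf 1_I\|\le\frac12$. Then $\mathrm{id}-\mathsf T$ is invertible, and the norm of its inverse is bounded in terms of $N$ and $\|\mathsf T\|$.
\end{lemma}

\section{Main results}\label{sec:main}

\subsection{The boundary-to-density map}

A map between open subsets of Banach spaces is \emph{real-analytic} if near each point it is the sum of a norm-convergent power series, which is then its Taylor series.

\begin{theorem}\label{thm:global}
Let $a>0$. For every $h\in\cH$ the function $F[a+h]$ has an a.e.\ positive density $f[a+h]$ on $(0,T)$. The map
\[
\Psi[h]:=\log\frac{f[a+h]}{f_a}
\]
has the following properties.
\begin{itemize}
\item[\rm(i)] $\Psi$ is a bijection from $\cH$ onto $\cK_a$.
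\item[\rm(ii)] $\Psi$ and $\Psi^{-1}$ are real-analytic.
\item[\rm(iii)] For every $\rho>0$ there is $C=C(a,T,\rho)$ such that, if $\|h\|_\cH,\|\tilde h\|_\cH\le\rho$, then
\[
C^{-1}\|h-\tilde h\|_\cH\le\Bigl\|\log\frac{f[a+h]}{f[a+\tilde h]}\Bigr\|_\cK\le C\|h-\tilde h\|_\cH .
\]
\end{itemize}
\end{theorem}

\begin{remark}
The existence of a positive density also follows from the work of Lewis and Murray~\cite{LM}. The new assertions are (i)--(iii).
\end{remark}

\begin{remark}
The Taylor coefficients of $\Psi$ and $\Psi^{-1}$ are obtained recursively by matching powers in the quadratic system \eqref{eq:sysP}--\eqref{eq:sysk} below. The derivative of $\Psi$ at $0$ is~$\Lambda$. In the original time variable this gives the inversion formula
\[
\Psi^{-1}[k](t)=-\frac1{f_a(t)}\int_0^t\frac{f_a(s)k(s)}{\sqrt{2\pi(t-s)}}\,\dif s+O(\|k\|_\cK^2),\qquad k\to0,
\]
with the error measured in $\cH$. We assert only local convergence of the two series, whereas the series for $F$ in~\cite{Liang} converges on all of $\cH$.
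\end{remark}

The next theorem places no restriction on the boundary or the law outside the interval under consideration. In particular, it applies to the solution of the inverse problem for an arbitrary law.

\begin{theorem}\label{thm:local}
Let $g$ be a boundary, and let $I\subset(0,T)$ be an open interval on which $F[g]<1$. The following are equivalent.
\begin{itemize}
\item[\rm(a)] $g$ is finite and locally absolutely continuous on $I$, and $\dot g\in L^2_{\rm loc}(I)$.
\item[\rm(b)] $F[g]$ is absolutely continuous on $I$, and its density $f$ satisfies $\log f\in H^{1/2}_{\rm loc}(I)$.
\end{itemize}
\end{theorem}

\begin{remark}
There is a parallel in conformal geometry. Circle homeomorphisms $\phi$ that are absolutely continuous with $\log\phi'\in H^{1/2}$ form the Weil--Petersson class~\cite{Shen}. Wang~\cite{Wang} showed that they are the weldings of the curves whose Loewner driving function has finite Dirichlet energy. Theorem~\ref{thm:local} says that first passage links the same two regularity classes. Likewise, Theorem~\ref{thm:global}(ii) resembles the analytic dependence of the Riemann map on a chord-arc curve~\cite{CM}. We do not use these results.
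\end{remark}

\subsection{First-order approximation of the density}

\begin{proposition}\label{prop:first}
Let $g=a+h$ with $a>0$ and $h\in\cH$. With $\kappa$ as in~\eqref{eq:kappa}, set
\[
f^{(1)}(t):=\frac at\,\varphi_t(g(t))\exp\Bigl\{\int_0^t\kappa\Bigl(\frac1s-\frac1t\Bigr)\frac{h(s)-s\dot h(s)}{s^2}\,\dif s\Bigr\}.
\]
Then, for a.e.\ $t\in(0,T)$,
\[
\exp\Bigl\{-\frac12\int_0^t\Bigl(\dot g(s)-\frac{g(t)-a}{t}\Bigr)^2\dif s\Bigr\}\le\frac{f[g](t)}{f^{(1)}(t)}\le1 .
\]
\end{proposition}

The integral in the lower bound is the squared Cameron--Martin distance from $g$ to its chord. The same distance controls the absolute error for the distribution function in~\cite{Liang}.

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:K}]
The measure $\dif s\,\dif t/(t-s)^2$ is invariant under $t\mapsto-1/t$. So the double integral in $\|k\|_\cK$ has the same form in the variable $\sigma$, taken over $|\sigma-\sigma'|<1$. It follows that $\cJ$ and $H^{1/2}(J)$ embed in $\cK$. Conversely, for $k\in\cK$ let $k_1(\sigma):=\int_{\sigma-1}^\sigma k$. By Jensen's inequality, $k(\sigma)-k_1(\sigma)$ and $k_1(\sigma)-k(\sigma-1)$ are in $L^2(J)$, and their sum is $k_1'$. Thus $k=k_1+k_2$ with $\|k_1\|_\cJ+\|k_2\|_{H^{1/2}(J)}\lesssim\|k\|_\cK$.

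It is now clear from~\eqref{eq:Lambda} that $\Lambda:\cJ\to\cK$ is bounded. So is $\Lambda^{-1}:\cK\to\cJ$, as its kernel decays exponentially. The two operators are mutually inverse on the dense subspaces $\R+H^1(J)$ and $\R+H^{1/2}(J)$, hence everywhere.

Finally, $f_a(t)\,\dif t\lesssim e^{a^2\sigma/2}\,\dif\sigma$ and $|k_1(\sigma)|\lesssim|\sigma|^{1/2}\|k\|_\cK$. Applying~\eqref{eq:sob} to $k_2$ on unit intervals, we see that $\int f_ae^{2|k|}\,\dif t$ is bounded on bounded subsets of $\cK$. Also $\int f_ak^2\,\dif t\lesssim\|k\|_\cK^2$. Continuity follows from $|e^k-e^{\tilde k}|\le|k-\tilde k|(e^k+e^{\tilde k})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:volterra}]
With respect to the partition, $\mathrm{id}-\mathsf T$ is block lower triangular, and its diagonal blocks have inverses of norm at most~$2$. Solve block by block.
\end{proof}

\subsection{Linear estimates and a comparison principle}

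In this subsection $a\ge0$, and $J$ may be any closed left half-line. Put
\[
m(y):=\frac{\sinh(ay)}a\quad(m(y):=y\text{ if }a=0),\qquad \cL:=\frac12\partial_y^2+\frac{m'}{m}\partial_y .
\]
On $J\times(0,\infty)$ we use the mixed-norm spaces
\[
\cX:=L^2L^\infty\cap L^4L^2,\qquad\cS:=L^{4/3}L^2,
\]
where the outer norm is taken in time. H\"older's inequality gives
\begin{equation}\label{eq:holder}
\|\beta P\|_\cS\le\|\beta\|_{L^2L^\infty}\|P\|_\cX .
\end{equation}
We denote the Hardy--Littlewood maximal operator by $\cM$.

\begin{lemma}\label{lem:linear}
There are bounded causal operators $\opA:L^2(J)\to\cX$, $\opB:\cS\to\cX$ and $\Gamma:\cS\to L^2(J)$ with the following property. Let $\theta$ be smooth on $J\times[0,\infty)$, and let $\eta\in L^2(J)$ and $R\in\cS$ be continuous. Suppose that all three vanish near $\sigma=-\infty$, that $m\theta$ and $e^{-ay}mR$ are bounded, and that
\begin{equation}\label{eq:lin}
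\theta_\sigma=\cL\theta+e^{-ay}\Bigl(\frac\eta m+R\Bigr).
\end{equation}
Then
\begin{equation}\label{eq:rep}
e^{ay}\theta_y=\opA\eta+\opB R,\qquad\theta(\cdot,0)=2(\Lambda+a)^{-1}\eta+\Lambda^{-1}\Gamma R .
\end{equation}
If $a=0$ and the data vanish outside a bounded terminal interval of $J$, then
\begin{equation}\label{eq:trace}
\|\theta(\cdot,0)\|_{H^{1/2}(J)}\asymp\|2\eta+\Gamma R\|_{L^2(J)},
\end{equation}
with constants depending only on the length of that interval.
\end{lemma}

\begin{proof}
The function $\Theta:=m\theta$ is bounded, vanishes at $y=0$, and solves
\[
\Theta_\sigma=\tfrac12\Theta_{yy}-\tfrac12a^2\Theta+e^{-ay}\eta+nR,\qquad n(y):=e^{-ay}m(y)\asymp\frac y{1+ay}.
\]
It is therefore given by Duhamel's formula with the kernel $e^{-a^2s/2}G_s(y,y')$, where $G_s(y,y'):=\varphi_s(y-y')-\varphi_s(y+y')$. Set
\[
K_s(y,y'):=e^{ay-a^2s/2}\,\partial_y\frac{G_s(y,y')}{m(y)} .
\]
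The first identity in~\eqref{eq:rep} holds if $\opA$ and $\opB$ are the time convolutions with the kernels $\int K_s(y,y')e^{-ay'}\dif y'$ and $K_s(y,y')n(y')$, respectively.

To estimate these kernels, let $\gamma:=e^{-(y-y')^2/(8s)}$. We have
\[
G_s\lesssim\frac{y\gamma}{\sqrt s(\sqrt s+y)},\qquad\Bigl|\partial_y\frac{G_s}y\Bigr|\lesssim\frac{y\gamma}{s(s+y^2)} .
\]
For $y>\sqrt s$ these are the usual Gaussian bounds. For $y\le\sqrt s$ they follow from $G_s/y=-\int_{-1}^1\varphi_s'(y'+ry)\,\dif r$ and $\int_{-1}^1r\,\dif r=0$. Since $e^{ay}y/m\lesssim1+ay$ and $e^{ay}|(y/m)'|\lesssim a^2y$, we obtain
\[
|K_s(y,y')|\lesssim e^{-a^2s/4}\,\frac{(1+ay)\,y\,\gamma}{s(s+y^2)} .
\]
Now use $(1+ay)e^{-ay'}\le1+a|y-y'|$ and $n(y')\le n(y)+|y-y'|$. The kernels of $\opA$ and $\opB$ are then bounded by constant multiples of
\[
\frac y{\sqrt s(s+y^2)}\qquad\text{and}\qquad\frac1s\,e^{-(y-y')^2/(16s)} .
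\]
The first function decreases in $s$ and has integral $\pi$, so $\sup_y|\opA\eta|\lesssim\cM\eta$. Its $L^2(\dif y)$ norm is $O(s^{-3/4})$. The second, as an operator in space, has norm $O(s^{-3/4})$ from $L^2$ to $L^\infty$ and $O(s^{-1/2})$ from $L^2$ to $L^2$. By the Hardy--Littlewood--Sobolev inequality, convolution with $s^{-3/4}$ maps $L^2$ to $L^4$ and $L^{4/3}$ to $L^2$, and convolution with $s^{-1/2}$ maps $L^{4/3}$ to $L^4$. Hence $\opA$ and $\opB$ are bounded.

Next, $\theta(\cdot,0)=\Theta_y(\cdot,0)$. The Laplace transform at $z$ of $s\mapsto e^{-a^2s/2}\partial_yG_s(0,y')$ is $2e^{-\lambda y'}$, where $\lambda:=(a^2+2z)^{1/2}$. That of $e^{-a^2s/2}\varphi_s''(y')$ is $\lambda e^{-\lambda y'}$. This gives the second identity in~\eqref{eq:rep}, with
\[
\Gamma R(\sigma):=2\int_0^\infty\!\!\int_0^\infty e^{-a^2s/2}\varphi_s''(y)\,n(y)R(\sigma-s,y)\,\dif y\,\dif s .
\]
Since $n(y)\le y$ and $\|y\varphi_s''\|_{L^2}\lesssim s^{-3/4}$, the operator $\Gamma$ is bounded. Finally, conjugation by $e^{-\sigma/2}$ turns $\Lambda^{-1}$ for $a=0$ into $\Lambda^{-1}$ for $a=1$, which proves~\eqref{eq:trace}.
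\end{proof}

We will compare solutions of the two equations
\begin{align}
p_t&=\tfrac12p_{xx}+pp_x,\label{eq:burgers}\\
Q_t&=\tfrac12Q^2Q_{zz}.\label{eq:mises}
\end{align}
The first is Burgers' equation, which is satisfied by $u_x/u$ whenever $u$ is positive and caloric.

\begin{lemma}\label{lem:comp}
On a domain with bounded time range, let $w_1,w_2$ be smooth solutions of~\eqref{eq:burgers}, one of which is nonincreasing in space, or positive concave smooth solutions of~\eqref{eq:mises}. If $\limsup(w_1-w_2)\le0$ at the parabolic boundary and at spatial infinity, then $w_1\le w_2$.
\end{lemma}

\begin{proof}
Shift time so that $t\ge0$. If the claim fails, then for small $\varepsilon>0$ the function $w_1-w_2-\varepsilon t$ has a positive maximum off the parabolic boundary. There $(w_1-w_2)_t\ge\varepsilon$, the first spatial derivatives agree, and the second spatial derivative of $w_1-w_2$ is nonpositive. The equation then bounds $(w_1-w_2)_t$ by $(w_1-w_2)\partial_xw_1\le0$ in the first case, and by $\frac12(w_1^2-w_2^2)\partial_z^2w_2\le0$ in the second. This is a contradiction.
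\end{proof}

\subsection{The direct problem and its linearisation}

Fix $a>0$. Let $h\in\cD$, $g=a+h$ and $\hat b(\sigma):=a\sigma+j(\sigma)$. For a Brownian motion $B$, define
\begin{equation}\label{eq:v}
v(\sigma,y):=\Px\bigl(y+B_s+\hat b(\sigma)-\hat b(\sigma-s)>0\text{ for all }s\ge0\bigr).
\end{equation}
By Brownian time inversion (cf.~\cite{Lerche}), $v(\sigma,y)=\Px(\tau_g>t\mid W_t=g(t)-ty)$. The function $v$ is smooth up to $y=0$, vanishes there, and solves $v_\sigma=\frac12v_{yy}+(a+\eta)v_y$. Near $\sigma=-\infty$ we have $\eta=0$ and $v=1-e^{-2ay}$. Define $\theta$ and $P$ by
\[
v=(1-e^{-2ay})e^{\theta},\qquad P:=e^{ay}\theta_y .
\]
By Hopf's lemma $\theta$ is smooth up to $y=0$. Comparison with a linear boundary and interior estimates show that $\theta$ and $\theta_y$ are $O(e^{-2ay})$. A direct calculation gives~\eqref{eq:lin} with $e^{-ay}R=\frac12\theta_y^2+\eta\theta_y$. The first-passage time density is the heat flux through the boundary, so
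\begin{equation}\label{eq:dens}
f[g](t)=\frac1{2t}\varphi_t(g(t))\,v_y(\sigma,0)=\frac at\varphi_t(g(t))\,e^{\theta(\sigma,0)} .
\end{equation}
Lemma~\ref{lem:linear} and~\eqref{eq:Lambda} now show that $P$ and $k:=\Psi[h]$ satisfy
\begin{align}
P&=\opA\eta+\opB R,\qquad R=\tfrac12e^{-ay}P^2+\eta P,\label{eq:sysP}\\
k&=\Lambda j+\Lambda^{-1}\Gamma R+\tfrac12hj.\label{eq:sysk}
\end{align}

\begin{lemma}\label{lem:max}
For $h\in\cD$ one has $|\theta_y(\sigma,y)|\le2M(\sigma)$, where
\[
M(\sigma):=\sup_{s<\sigma}\frac{|j(\sigma)-j(s)|}{\sigma-s}\lesssim\cM\eta(\sigma).
\]
\end{lemma}

\begin{proof}
Let $\psi_c(y):=2c/(e^{2cy}-1)$, with $\psi_0(y):=1/y$. This function decreases in $y$, and $-2\le\partial_c\psi_c\le0$. Fix $\sigma$, write $M=M(\sigma)$, and let $l_c(s):=\hat b(\sigma)-c(\sigma-s)$. Then $l_{a+M}\le\hat b\le l_{a-M}$ on $(-\infty,\sigma]$.

Both $p(s,x):=(v_y/v)(s,x-\hat b(s))$ and $\psi_c(x-l_c(s))$ solve~\eqref{eq:burgers}. We claim that
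\[
\psi_{a+M}(x-l_{a+M}(s))\le p(s,x)\le\psi_{a-M}(x-l_{a-M}(s)),\qquad s\le\sigma,
\]
each inequality holding where both of its sides are defined. This is true for very negative~$s$, when $p=\psi_a(x-\hat b(s))$, and in the limit $x\to\infty$. Move the two lines away from $\hat b$ by a small amount. On the lateral boundary of each common domain, the function claimed to be larger then tends to $+\infty$ while the other stays bounded. Lemma~\ref{lem:comp} applies, and letting the displacement tend to zero proves the claim. At $s=\sigma$ we have $p=\psi_a(y)+\theta_y$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}, except surjectivity]
\emph{Step 1: the direct map.} Let $h\in\cD$ with $\|h\|_\cH\le\rho$. Equation~\eqref{eq:sysP} reads $P=\opA\eta+\opB(\beta P)$ with $\beta=\frac12\theta_y+\eta$. By Lemma~\ref{lem:max}, $\|\beta\|_{L^2L^\infty}\lesssim\rho$. Split $J$ into $O(1+\rho^2)$ intervals on which this norm is small. Then~\eqref{eq:holder} and Lemma~\ref{lem:volterra} give $\|P\|_\cX\le C(\rho)$.

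For two boundaries, denote differences by $\delta$ and averages by a bar. As the system is quadratic, we have exactly
\begin{align}
\delta P&=\opA\,\delta\eta+\opB\,\delta R,\qquad\delta R=(e^{-ay}\bar P+\bar\eta)\,\delta P+\bar P\,\delta\eta,\label{eq:dP}\\
\delta k&=\Lambda\,\delta j+\Lambda^{-1}\Gamma\,\delta R+\bar h\,\delta j.\label{eq:dk}
\end{align}
By Lemma~\ref{lem:volterra} again, \eqref{eq:dP} is uniquely solvable for $\delta P$, and $\|\delta P\|_\cX\le C(\rho)\|\delta\eta\|_{L^2}$. Hence $h\mapsto P$ extends to a solution of~\eqref{eq:sysP} on all of $\cH$ which is Lipschitz on bounded sets. Equation~\eqref{eq:dP} is also the linearisation of~\eqref{eq:sysP} at $(\bar h,\bar P)$. The analytic implicit function theorem therefore shows that $h\mapsto P$ is real-analytic.

Define $k$ by~\eqref{eq:sysk}. The map $h\mapsto k$ from $\cH$ to $\cK$ is real-analytic and Lipschitz on bounded sets. The identity $F[a+h](t)=\int_0^tf_ae^k$ holds on $\cD$, and both sides are continuous in $h$ by Lemma~\ref{lem:K}. So it holds on $\cH$, and $k=\Psi[h]$. Since $F[a+h](T)<1$, we have $\Psi[h]\in\cK_a$.

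\emph{Step 2: the linearised inverse problem.} Let $(\bar h,\bar P)$ be any element of $\cH\times\cX$ of norm at most $\rho'$. We claim that for every $\delta k\in\cK$ the system \eqref{eq:dP}--\eqref{eq:dk} has a unique solution $(\delta h,\delta P)$, and that $\|\delta h\|_\cH\le C(\rho')\|\delta k\|_\cK$. With $\pi:=\delta P-\opA\,\delta\eta$, the system becomes
\[
(\delta j,\pi)=(\Lambda^{-1}\delta k,0)+\mathsf T(\delta j,\pi),\qquad
\mathsf T(\delta j,\pi):=\bigl(-\Lambda^{-2}\Gamma\,\delta R-\Lambda^{-1}(\bar h\,\delta j),\ \opB\,\delta R\bigr).
\]
The operator $\mathsf T$ is bounded and causal on $\cH\times\cX$. We estimate $\mathbf 1_I\mathsf T\mathbf 1_I$. By~\eqref{eq:holder} and causality, the terms containing $\delta R$ contribute at most $C(\|\mathbf 1_I\bar P\|_\cX+\|\mathbf 1_I\bar\eta\|_{L^2})$.

Consider the remaining term $\Lambda^{-1}(\bar h\,\delta j)$. If $I\subset(0,t_0]$, it contributes at most $C\rho'\sqrt{t_0}$ by~\eqref{eq:alg}. Fix $t_0$ so that this is small. Now let $I\subset[t_0,T]$ have length $d\le1$ in the variable~$\sigma$. Then $\bar h\,\delta j$ vanishes before $I$. The operator $\Lambda^{-1}$ commutes with $\partial_\sigma$, and its kernel has integral at most $\sqrt d$ over $(0,d)$. By Young's inequality, \eqref{eq:isom} and~\eqref{eq:alg}, the contribution is at most $C\rho'\sqrt d$. So Lemma~\ref{lem:volterra} applies with $N$ bounded in terms of $\rho'$, and the claim follows.

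Applied to the averages from Step~1, the claim gives the lower bound in (iii), and hence injectivity. Applied to a solution $(h,P)$, it shows that the derivative of $\Psi$ at $h$ is an isomorphism. By the analytic inverse function theorem, $\Psi[\cH]$ is open and $\Psi^{-1}$ is real-analytic on it.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:first}]
Let $h\in\cD$, and let $\ell(\varepsilon)$ be the value of $\theta(\sigma,0)$ for the boundary $a+\varepsilon h$. The probability~\eqref{eq:v} is then the Wiener measure of a fixed convex set, shifted by $\varepsilon$ times a path of energy $E:=\int_{-\infty}^\sigma\eta^2$. Its logarithm is concave in $\varepsilon$, because Gaussian measures are log-concave~\cite{Borell,Prekopa}. By the Cameron--Martin formula, it becomes convex when $E\varepsilon^2/2$ is added. Letting $y\downarrow0$, we see that $\ell$ has the same two properties. Hence $\ell$ is differentiable and, as $\ell(0)=0$,
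\[
-E/2\le\ell(1)-\ell'(0)\le0 .
\]
Since $R=O(\varepsilon^2)$ in $\cS$, \eqref{eq:rep} gives $\ell'(0)=(\kappa*\eta)(\sigma)$ for a.e.~$\sigma$. Now \eqref{eq:dens} and~\eqref{eq:isom} yield the claim for $h\in\cD$. For general $h$, approximate in $\cH$ and pass to an a.e.\ convergent subsequence.
\end{proof}

\subsection{An a priori estimate for the inverse problem}

We return to the original time variable. For a boundary $g$, write $F=F[g]$ and $b:=-g$, and let $u(t,\cdot)$ be the density of $-W_t$ on the event $\{\tau_g>t\}$. As long as $F(t)<1$, the function $u$ is positive and caloric on $\{x>b(t)\}$. It is log-concave in $x$, since $\{\tau_g>t\}$ is a convex set of paths~\cite{Borell,Prekopa}. Put
\[
U(t,x):=\int_{-\infty}^xu(t,x')\,\dif x',\qquad V:=U+F,\qquad\mu_r(t):=F(t)-F(t-r^2).
\]
Where $g$ is smooth, the density is $f=\frac12u_x(t,b(t))$, and
\begin{equation}\label{eq:V}
V_t-\tfrac12V_{xx}=f\,\mathbf 1_{x<b(t)}.
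\end{equation}

\begin{proposition}\label{prop:apriori}
Let $0<t_0<t_1<T$, and let $g_n\in a+\cD$ have first-passage time densities~$f_n$. Suppose that $\log f_n$ converges in $H^{1/2}(t_0,T)$ and that $\sup_nF[g_n](T)<1$. Then $\dot g_n$ is bounded in $L^2(t_1,T)$.
\end{proposition}

The convergence hypothesis implies that
\begin{equation}\label{eq:equi}
\sup_n\,[\log f_n]_I\to0\qquad\text{as }|I|\to0,\quad I\subset[t_0,T].
\end{equation}
We first determine the size of $u$ near the boundary. We omit the index $n$ when no confusion can arise.

\begin{lemma}\label{lem:twosided}
Under the hypotheses of Proposition~\ref{prop:apriori}, there is $r_*>0$ such that
\[
u(t,b(t)+y)\asymp\frac{\mu_y(t)}y,\qquad U(t,b(t)+y)\asymp\mu_y(t)
\]
for $\frac12(t_0+t_1)\le t\le T$ and $0<y\le r_*$, with constants independent of $n$, $t$ and $y$.
\end{lemma}

\begin{proof}
We use the von Mises transformation. Define $Q(t,z)$ for $F(t)\le z\le1$ by $Q(t,V(t,x))=u(t,x)$. It vanishes at both endpoints, and~\eqref{eq:V} shows that it solves~\eqref{eq:mises} in between. It is concave in $z$, because $Q_z=u_x/u$. By~\eqref{eq:mises} it is therefore nonincreasing in~$t$. Set
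\[
Z_-(t,r):=\frac r{\mu_r(t)}Q\bigl(t,F(t)+\mu_r(t)\bigr),\qquad
Z_+(t,r):=\frac r{\mu_r(t)}\max_{z\le F(t)+\mu_r(t)}Q(t,z).
\]

\emph{Barriers.} For $\nu>0$ and $\gamma\in\R$, let $w$ be the positive solution of $w'=2\nu/w-\gamma$ with $w(0+)=0$. It is increasing and concave, and $w(z-\nu t-z_0)$ solves~\eqref{eq:mises}. The differential equation for $w$ gives
\begin{align}
\min\{\nu/\gamma,\sqrt{2\nu z}\}\le w(z)&\le2\nu/\gamma&&\text{if }\gamma>0,\label{eq:w1}\\
|\gamma|z\le w(z)&\le2\sqrt{\nu z}+|\gamma|z&&\text{if }\gamma<0.\label{eq:w2}
\end{align}

\emph{One step.} Given $t$ and $r$, write $\mu=\mu_r(t)$ and rescale:
\[
\tilde F(s):=\frac{F(t+r^2s)-F(t)}\mu,\qquad\tilde Q(s,z):=\frac r\mu\,Q\bigl(t+r^2s,F(t)+\mu z\bigr).
\]
Then $\tilde Q$ solves~\eqref{eq:mises} and $\tilde F(-1)=-1$. Let $\delta:=1/400$. By \eqref{eq:equi} and~\eqref{eq:sob} we can choose $r_0$, independent of $n$ and with $8r_0^2\le t_1-t_0$, so that for $r\le r_0$ and $t\ge t_0+2r_0^2$,
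\[
|\tilde F(s)-s|\le\delta\quad\text{on }[-2,0],\qquad\mu_r(t)\le\tfrac12(1-F(T)).
\]
In particular $\tilde\mu:=\mu_{r/10}(t)/\mu_r(t)\in[3\delta,5\delta]$. We claim that
\begin{equation}\label{eq:step}
Z_-(t,r/10)\ge\min\{Z_-(t,r),\tfrac12\},\qquad Z_+(t,r/10)\le6+\tfrac15Z_+(t-r^2,r).
\end{equation}

For the first inequality let $Z:=Z_-(t,r)=\tilde Q(0,1)$. Monotonicity in time gives $\tilde Q(s,1)\ge Z$ for $s\in[-1,0]$. Concavity then gives $\tilde Q(-1,z)\ge Z/4$ for $z\in[-\frac12,1]$. Take $\nu=\frac12$ and $\gamma=4/Z$, so that $w\le Z/4$. Since $\delta+s/2\ge\tilde F(s)$, Lemma~\ref{lem:comp} yields
\[
\tilde Q(s,z)\ge w(z-\delta-s/2)\qquad\text{for }-1\le s\le0,\quad\delta+s/2\le z\le1 .
\]
By~\eqref{eq:w1}, $Z_-(t,r/10)=\tilde Q(0,\tilde\mu)/(10\tilde\mu)\ge8\min\{Z/8,\sqrt{2\delta}\}\ge\min\{Z,\frac12\}$.

For the second inequality let $Z:=Z_+(t-r^2,r)$ and $\mu':=\tilde F(-1)-\tilde F(-2)\le2$. By the definition of $Z_+$ and concavity,
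\[
\tilde Q(-1,z)\le Z\max\{\mu',z+1\}\le Z(z+3).
\]
Take $\nu=3$ and $\gamma=-Z$. Since $3s-\delta\le\tilde F(s)$, Lemma~\ref{lem:comp} and~\eqref{eq:w2} give $\tilde Q(s,z)\le w(z+\delta-3s)$ on the whole domain of $\tilde Q$ for $-1\le s\le0$. Hence
\[
Z_+(t,r/10)\le\frac{2\sqrt{18\delta}+6\delta Z}{30\delta}\le6+\frac Z5 .
\]

\emph{Iteration.} Jensen's inequality shows that $\mu_{r_0}(t)$ is bounded below, uniformly in $n$ and~$t$. Since $u\le\varphi_t$, it follows that $Z_+(t,r_0)\lesssim1$. As $u\le\varphi_t$ has mass at least $1-F(T)$, its maximum is bounded below. The concavity of $Q$ then gives $Z_-(t,r_0)\gtrsim1$.

Let $r_i:=10^{-i}r_0$ and $t\ge t_0+4r_0^2$. Since $\sum r_i^2\le2r_0^2$, iterating~\eqref{eq:step} gives $Z_\pm(t,r_i)\asymp1$ for all~$i$. By concavity, $u\asymp\mu_{r_i}/r_i$ on the spatial interval where $\mu_{r_{i+1}}\le U\le\mu_{r_i}$. That interval carries mass comparable to $\mu_{r_i}$, so its length is comparable to $r_i$. Summing these lengths, we see that its points are at distance $y\asymp r_i$ from $b(t)$. Since $\mu_{r_{i+1}}\asymp\mu_{r_i}$, we have $\mu_y\asymp\mu_{r_i}$ for small $y$. The lemma follows.
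\end{proof}

For the rest of Section~\ref{sec:proofs}, $\cL$ denotes the operator $\frac12\partial_y^2+y^{-1}\partial_y$ corresponding to $a=0$. Where $b$ is smooth we now write
\[
\theta(t,y):=\log\frac{u(t,b(t)+y)}{2y},\qquad q:=\theta_y,\qquad\eta:=\dot b .
\]
Then $\theta$ is smooth up to $y=0$, $\theta(t,0)=\log f(t)$, and $\theta_t=\cL\theta+\eta/y+\frac12q^2+\eta q$. Let $\chi(t)$ and $\zeta(y)$ be smooth cut-off functions with values in $[0,1]$, where $\zeta$ has compact support and equals $1$ near $0$. The function $\vartheta:=\chi\zeta\theta$ satisfies $\vartheta_t=\cL\vartheta+\chi\eta/y+R$, with
\begin{equation}\label{eq:cut}
R=\chi\zeta\bigl(\tfrac12q^2+\eta q\bigr)-\chi\eta\,\frac{1-\zeta}y+\chi'\zeta\theta-\chi(\zeta'q+\theta\cL\zeta).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:apriori}]
Let
\[
N(t,r):=\|\eta\|_{L^2(t-r^2,t)}+\|q\,\mathbf 1_{(t-r^2,t)\times(0,r)}\|_\cX .
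\]
This quantity is invariant under Brownian scaling, and it is continuous and nondecreasing in~$r$. Let $\varepsilon\in(0,1)$ be an absolute constant, to be chosen at the end. Assume $r_*^2<t_0$, and put
\[
\rho_n(t):=\sup\{r\le r_*:N_n(t,r)\le\varepsilon\}.
\]
For each $n$, smoothness gives $\inf_{[t_0,T]}\rho_n>0$. It suffices to prove that $\inf_n\inf_{[t_1,T]}\rho_n>0$. Suppose instead that $\rho_n(t_n)\to0$ along a subsequence, for some $t_n\in[t_1,T]$.

\emph{Step 1: rescaling.} If some $t\in[t_n-\rho_n(t_n),t_n]$ has $\rho_n(t)<\rho_n(t_n)/2$, replace $t_n$ by~$t$, and repeat. The total displacement is at most twice the original value of $\rho_n(t_n)$, and the procedure stops after finitely many steps. For the final point, $r_n:=\rho_n(t_n)\to0$. Replace $b_n$ and $u_n$ by
\[
\frac{b_n(t_n+r_n^2s)-b_n(t_n)}{r_n}\qquad\text{and}\qquad\frac{r_n}{\mu_{r_n}(t_n)}\,u_n\bigl(t_n+r_n^2s,\,b_n(t_n)+r_nx\bigr),
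\]
and rescale the other quantities accordingly, so that $F_n(0)=0$ and $\int_{-1}^0f_n=1$. Then
\begin{equation}\label{eq:pick}
N_n(0,1)=\varepsilon,\qquad N_n(s,\tfrac12)\le\varepsilon\quad\text{for }-1/r_n\le s\le0 .
\end{equation}
By \eqref{eq:equi} and~\eqref{eq:sob}, $\log f_n\to0$ in $H^{1/2}$ and $f_n\to1$ in $L^1$ on each bounded subinterval of $(-\infty,0]$.

\emph{Step 2: the limit is flat.} By~\eqref{eq:pick}, a subsequence of $b_n$ converges locally uniformly to a function $b$ with $b(0)=0$ whose oscillation on unit intervals is at most~$2$. Let $D:=\{(s,x):s\le0,\ x>b(s)\}$. By Lemma~\ref{lem:twosided} and interior estimates, a further subsequence of $u_n$ converges locally uniformly in $D$, with all derivatives. The limit $u$ is caloric, log-concave in $x$, and satisfies
\begin{equation}\label{eq:limit}
u(s,x)\asymp x-b(s)\qquad\text{on }D .
\end{equation}
The same lemma shows that $U_n\to U:=\int_{-\infty}^xu$ locally uniformly on $(-\infty,0]\times\R$. By~\eqref{eq:V}, the function $U+s$ is supercaloric everywhere and caloric in $D$.

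Since $u(s,\cdot)$ is log-concave and unbounded, $u_x\ge0$. Since $u_x/u$ is nonincreasing, $u=\int_b^xu_x\ge(u_x/u)U$. So $u_x\le u^2/U\lesssim1$ by~\eqref{eq:limit}. Therefore $U_s=\frac12u_x-1$ is bounded in $D$, and $U$ is Lipschitz in time.

A backward Brownian path $r\mapsto(s-r,x+B_r)$ leaves $D$ almost surely. Indeed, $u$ evaluated along the path until its exit is a nonnegative local martingale, and so has bounded trajectories. By~\eqref{eq:limit}, a path that never exits therefore stays within a bounded distance of $b$. This has probability zero, because from a bounded distance the probability of exit in unit time is bounded below.

For $d>0$, the function $\Delta(s,x):=U(s,x)-U(s-d,x)$ is bounded and continuous. It is subcaloric in $D$ and nonpositive outside $D$, so optional stopping gives $\Delta\le0$. It is supercaloric in $\{x>b(s-d)\}$ and nonnegative outside that set, so likewise $\Delta\ge0$. Thus $U$ does not depend on time. It follows that $b\equiv0$ and $u=2x$ on $D$. Consequently
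\begin{equation}\label{eq:interior}
\theta_n\to0\quad\text{and}\quad q_n\to0\qquad\text{locally uniformly on }(-\infty,0]\times(0,\infty).
\end{equation}

\emph{Step 3: there is no concentration.} Take $\chi=0$ on $(-\infty,-2]$ and $\chi=1$ on $[-1,0]$. For $K\ge1$, take $\zeta=1$ on $[0,K]$ and $\zeta=0$ on $[2K,\infty)$. We estimate the terms of~\eqref{eq:cut} in $\cS$, with absolute constants $C$.

For the first term, use \eqref{eq:pick} and~\eqref{eq:holder} on $\{y<\frac12\}$ and~\eqref{eq:interior} on $\{y\ge\frac12\}$. Its norm is at most $C\varepsilon^2+o(1)$. The second term has norm at most $C\varepsilon K^{-1/2}$. For $y\le y_0\le\frac12$ we have
\[
|\theta_n(s,y)|\le|\theta_n(s,y_0)|+y_0\|q_n(s,\cdot)\|_{L^\infty(0,1/2)} .
\]
Since $y_0$ is arbitrary, \eqref{eq:pick} and~\eqref{eq:interior} show that the remaining terms tend to zero.

Now apply Lemma~\ref{lem:linear} with $a=0$ to $\vartheta_n$. Its boundary value $\chi\log f_n$ tends to zero in $H^{1/2}$. So~\eqref{eq:trace} gives $\|\chi\eta_n\|_{L^2}\le C\|R_n\|_\cS+o(1)$, and~\eqref{eq:rep} then gives the same bound for $\|\partial_y\vartheta_n\|_\cX$. Hence
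\[
\varepsilon=N_n(0,1)\le C\varepsilon^2+C\varepsilon K^{-1/2}+o(1).
\]
Let $n\to\infty$ and then $K\to\infty$. For $\varepsilon<1/C$ this is a contradiction.
\end{proof}

\subsection{Surjectivity and the local characterisation}

\begin{proof}[End of the proof of Theorem~\ref{thm:global}]
The set $\cK_a$ is convex, and $\Psi[\cH]$ is a nonempty open subset of it. It remains to show that $\Psi[\cH]$ is relatively closed. Let $k\in\cK_a$ belong to its closure. Since $\Psi$ is continuous, there are $h_n\in\cD$ with $k_n:=\Psi[h_n]\to k$.

Let $P_n$ be the corresponding solutions of~\eqref{eq:sysP}, and put
\[
e_n(t):=\|h_n\|_{\cH_t}+\|P_n\mathbf 1_{\sigma\le-1/t}\|_\cX .
\]
Apply $\Lambda^{-1}$ to~\eqref{eq:sysk}. By \eqref{eq:sysP}, \eqref{eq:alg}, \eqref{eq:holder} and causality,
\[
e_n(t)\le C\|\Lambda^{-1}k_n\|_{\cH_t}+Ce_n(t)^2,
\]
with $C$ independent of $n$ and $t$. The sequence $\Lambda^{-1}k_n$ converges in $\cH$. So there is $t_1\in(0,T)$ with $\|\Lambda^{-1}k_n\|_{\cH_{t_1}}<1/(4C^2)$ for all~$n$. The function $e_n$ is continuous, vanishes at $0+$, and cannot take the value $1/(2C)$ on $(0,t_1]$. Thus $\|h_n\|_{\cH_{t_1}}\le1/(2C)$.

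By Lemma~\ref{lem:K}, $F[a+h_n](T)\to\int_0^Tf_ae^k<1$. Proposition~\ref{prop:apriori} with $t_0=t_1/2$ now shows that $h_n$ is bounded in $\cH$. A subsequence converges uniformly to some $h\in\cH$. Passing to the limit in $F[a+h_n](t)=\int_0^tf_ae^{k_n}$ gives $\Psi[h]=k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Fix $t_0<t_1<t_2<t_3$ in $I$. We may take $T=t_3$.

\emph{(a) implies (b).} Choose $b_n$ equal to $b$ on $(0,t_0]$ and smooth on $[t_0,t_3]$, with $b_n\to b$ in $H^1(t_0,t_3)$. Since $W_{t_0}$ has a density, $\max_{[t_0,t]}(W-g)$ has no atoms. Hence $F_n\to F$, and $u_n\to u$ locally uniformly with all derivatives on $\{t>t_0,\ x>b(t)\}$. Fix $x_1$ with $x_1\ge b_n+2$ on $[t_0,t_3]$ for all~$n$. On $[t_1,t_3]\times\{x_1\}$, both $\log u_n$ and $p_n:=\partial_x\log u_n$ are bounded in absolute value by a constant~$K$.

Let $t\in[t_2,t_3]$, and for a large constant $M_0$ put
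\[
M=M_n(t):=M_0+\sup_{t_1\le s<t}\frac{|b_n(t)-b_n(s)|}{t-s},\qquad
p_\pm(s,x):=\frac1{x-b_n(t)\mp M(t-s)}\pm M .
\]
The functions $p_\pm$ solve~\eqref{eq:burgers} where their denominators are positive. We compare them with $p_n$ for $t_1\le s\le t$ and $x\le x_1$, as in Lemma~\ref{lem:max}. If $M_0$ is large, then $p_+\ge K$ at $x=x_1$, and the domain of comparison for $p_+$ is empty at $s=t_1$. Also $p_-\le1-M\le-K$ at $x=x_1$ and at $s=t_1$, and there $p_n\ge-K$ by log-concavity. Lemma~\ref{lem:comp} gives $p_-\le p_n\le p_+$ at $s=t$. It follows that
\[
|q_n(t,y)|\le M_n(t),\qquad|\theta_n(t,y)|\lesssim M_n(t),\qquad0<y\le x_1-b_n(t).
\]
By the maximal inequality, $M_n$ is bounded in $L^2(t_2,t_3)$.

Take $\chi$ vanishing on $(-\infty,t_2]$, and take $\zeta$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. On the support of $\chi\zeta'$ the functions $\theta_n$ and $q_n$ are uniformly bounded. So~\eqref{eq:cut} has the form $R_n=\beta_n\partial_y\vartheta_n+R_n'$, where $\beta_n:=(\frac12q_n+\eta_n)\mathbf 1_{t>t_2,\,y<2}$ is bounded in $L^2L^\infty$ and $R_n'$ is bounded in $\cS$. By Lemmas \ref{lem:linear} and~\ref{lem:volterra}, $\partial_y\vartheta_n$ is bounded in $\cX$. Then $R_n$ is bounded in~$\cS$, and $\chi\log f_n$ is bounded in $H^{1/2}$ by~\eqref{eq:trace}.

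On an interval where $\chi=1$, a subsequence of $\log f_n$ converges a.e.\ and weakly in $H^{1/2}$ to some $\ell$. By~\eqref{eq:sob}, $f_n\to e^\ell$ in $L^1$ there, so $F$ has density $e^\ell$ on that interval. Any compact subinterval of $I$ can be covered in this way, which proves (b).

\emph{(b) implies (a).} Fix any $a>0$. By Blumenthal's law, $F(0)=0$. Approximate the law of $\tau_g$ on $(0,t_0]$ weakly by smooth positive densities that equal $f_a$ near~$0$. Join each of them to $f$ by interpolating the logarithms with a smooth cut-off on a short interval ending at~$t_0$. The interpolant is bounded by the sum of the two densities, so the change in mass can be made to tend to zero. The resulting densities eventually have the form $f_ae^k$ with $k\in\cK_a$. By Theorem~\ref{thm:global} and the density of $\cD$, we obtain $g_n\in a+\cD$ such that $F_n\to F$ weakly on $[0,t_3]$ and $\log f_n\to\log f$ in $H^{1/2}(t_0,t_3)$.

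By Proposition~\ref{prop:apriori}, $\dot b_n$ is bounded in $L^2(t_1,t_3)$. The values $b_n(t_1)$ are bounded as well. Otherwise a subsequence would have $F_n(t_3)\to1$ or $F_n(t_3)-F_n(t_1)\to0$. So, along a subsequence, $b_n$ converges uniformly on $[t_1,t_3]$ to some $b_*\in H^1(t_1,t_3)$. We must show that $b_*=b$.

For any boundary, $V(t,x)=\Px(\tau_g\le t\text{ or }{-W_t}\le x)$ is upper semicontinuous. By the Markov property it is supercaloric in the sense of distributions. It is caloric on the open set $\{x>b(t)\}$ and equals $F(t)$ off that set. Suppose that two boundaries have distribution functions vanishing at $0$ and satisfying $F(t)\le\tilde F(t+\delta)+\delta$ for $t\le t_3-2\delta$. Let $\tilde V^\delta(t,x)$ be a smooth average of $\tilde V(t+s,x+y)$ over $s\in[\delta,2\delta]$ and $y\in[\delta^{1/4},2\delta^{1/4}]$. This function is smooth and supercaloric, and $\tilde V^\delta(t,x)\ge\tilde F(t+\delta)$. For small $\delta$ it also satisfies $\tilde V^\delta(0,x)\ge1-\delta$ when $x\ge0$. The maximum principle for bounded functions on $\{x>b(t)\}$ therefore gives
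\[
V\le\tilde V^\delta+\delta\qquad\text{for }t\le t_3-2\delta .
\]

For each $\delta$ and all large $n$, this applies to the pair $g,g_n$ in both orders. The functions $V$ and $V_n$ are equicontinuous on $[t_1,t_3]\times\R$, because $F$ and $F_n$ are equicontinuous on $[t_1,t_3]$. Hence $V_n\to V$ and $U_n\to U$ on $(t_1,t_3)\times\R$. If $x<b_*(t)$, it follows that $U(t,x)=0$. If $x>b_*(t)$, Lemma~\ref{lem:twosided} gives $U(t,x)>0$. But $U(t,x)>0$ exactly when $x>b(t)$. So $b=b_*$ on $(t_1,t_3)$, which proves (a).
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[Typical densities]
Fix a subinterval of $(0,T)$ and a constant $N$. The set of $k\in\cK$ with $k\le N$ a.e.\ on the subinterval is closed. It is nowhere dense, because $\log\log(1/|t-t_0|)$ belongs to $H^{1/2}$ near $t_0$. The same is true of the condition $k\ge-N$. Since $\Psi$ is a homeomorphism onto an open set, a Baire-generic boundary in $a+\cH$ has a density with essential supremum $\infty$ and essential infimum $0$ on every interval. Thus the expansion of~\cite{Liang} has no analogue for densities in the uniform norm on $\cH$.
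\end{example}

\begin{example}[Piecewise constant hazard rates]
Laws with a positive, piecewise constant hazard rate are commonly used in the calibration of default models. Their log-density is linear between the knots and jumps wherever the rate changes. A function with a jump is not in $H^{1/2}$. By Theorem~\ref{thm:local}, the solution of the inverse problem is in $H^1_{\rm loc}$ between the knots, and it fails to be in $H^1$ on every neighbourhood of a knot at which the rate changes.
\end{example}

\begin{example}[Mixtures]
Let $g_0,g_1\in a+\cH$ and $\alpha\in(0,1)$. The function $(k_0,k_1)\mapsto\log((1-\alpha)e^{k_0}+\alpha e^{k_1})$ is Lipschitz on $\R^2$, so it maps $\cK_a\times\cK_a$ into $\cK_a$. By Theorem~\ref{thm:global}, there is exactly one $g\in a+\cH$ with
\[
F[g]=(1-\alpha)F[g_0]+\alpha F[g_1].
\]
A random choice between two Cameron--Martin boundaries with the same starting point thus has the same first-passage time law as a single Cameron--Martin boundary.
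\end{example}

\end{document}
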